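# A two-point proof of the structure theorem for $p$-Wasserstein barycenters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brizzi, Friesecke and Ried proved that, for absolutely continuous marginals, the multi-marginal problem for $p$-Wasserstein barycenters has a unique optimal plan. They also showed that this plan is induced by explicit maps and that the barycenter is absolutely continuous. We give a short self-contained proof. Uniqueness, the Monge form and absolute continuity all follow from one inequality, obtained by exchanging a single entry between two points of the support. The formula for the maps then follows from Rockafellar's chain construction. The proof uses no duality, and it never differentiates the multi-marginal cost or the barycenter map.

## 1. Introduction

Fix $1<p<\infty$, $q=p/(p-1)$, weights $\lambda_1,\dots,\lambda_N>0$ with sum $1$, and probability measures $\mu_1,\dots,\mu_N$ on $\mathbb R^d$ with finite $p$-th moments. For $x=(x_1,\dots,x_N)\in(\mathbb R^d)^N$ put $\pi_i(x)=x_i$ and
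$$
h_i(u)=\lambda_i|u|^p,\qquad F_x(t)=\sum_{i=1}^N h_i(x_i-t),\qquad c(x)=\min F_x,\qquad b(x)=\operatorname{argmin}F_x .
$$
A *plan* is a probability measure $\gamma$ on $(\mathbb R^d)^N$ with marginals $\mu_1,\dots,\mu_N$. It is *optimal* if it minimizes $\int c\,d\gamma$. A *barycenter* is a minimizer of $\nu\mapsto\sum_i\lambda_iW_p^p(\mu_i,\nu)$.

Call a set $\Gamma\subset(\mathbb R^d)^N$ *monotone* if
$$
c(x)+c(y)\le c(x')+c(y')
$$
whenever $x,y\in\Gamma$ and $x',y'$ arise from $x,y$ by exchanging their $i$-th entries, for some $i$. Supports of optimal plans are monotone. So are the $c_p$-monotone sets of [3].

A *Lipschitz hypersurface* is the graph of a Lipschitz function over a hyperplane of $\mathbb R^d$. The words "null" and "absolutely continuous" refer to Lebesgue measure.

**Theorem.**

**(A)** *Suppose that $\mu_1$ is absolutely continuous, or merely that it vanishes on Lipschitz hypersurfaces. Then every plan with monotone support has the form*
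$$
\gamma=(\mathrm{Id},T_2,\dots,T_N)_\#\mu_1
$$
*with Borel maps $T_i:\operatorname{spt}\mu_1\to\operatorname{spt}\mu_i$. There is exactly one optimal plan, and it has this form.*

**(B)** *Suppose that $\mu_1$ is absolutely continuous. Let $\gamma$ be the optimal plan and put $T_1=\mathrm{Id}$. For each $i$ with $\mu_i$ absolutely continuous, there is an a.e. differentiable function $\varphi_i:\mathbb R^d\to\mathbb R$ such that*
$$
S_i=\mathrm{Id}-(p\lambda_i)^{-\frac1{p-1}}|\nabla\varphi_i|^{q-2}\nabla\varphi_i
$$
*pushes $\mu_i$ to $b_\#\gamma$, is injective on a set of full $\mu_i$-measure, and satisfies $T_i=S_i^{-1}\circ S_1$ $\mu_1$-a.e.*

**(C)** *Suppose that all $\mu_i$ are absolutely continuous, or that $p\ge2$ and $\mu_1$ is absolutely continuous. Then $b_\#\gamma$ is absolutely continuous for every plan $\gamma$ with monotone support. In particular, the barycenter, which is unique, is absolutely continuous.*

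Parts (A) and (B) contain the main theorem of Brizzi, Friesecke and Ried [3, Theorem 1.2]. Part (C) is their Theorem 1.4.

### Previous results

For $p=2$ these results go back to Gangbo and Święch [9] and Agueh and Carlier [1]. Smooth costs with nondegenerate Hessians were treated by Pass [13] and in [2]. This class excludes $|\cdot|^p$ for $p\ne2$.

Kim and Pass [11, 12] proved uniqueness and the Monge form for compactly supported marginals and semiconcave costs, a condition which here means $p\geq 2$. They combine multi-marginal duality with the injectivity of $b$ on the support, and they do not need absolute continuity of the barycenter.

The theorem for all $p$ and unbounded supports is due to [3], where all marginals are assumed absolutely continuous if $p<2$. That proof has four stages:

1. An injectivity estimate is imported from [2]. It rests on the implicit function theorem and the mixed second derivatives of $c$.
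2. The space is split into $2^N$ sets according to which $x_i$ equal $b(x)$. For $p\ge2$, a reduced barycenter problem is analysed on these sets. This gives (C).
3. Part (A) is deduced from (C), the two-marginal reformulation and the Gangbo–McCann theorem [8].
4. Part (B) is deduced from a compactness argument for the dual problem.

Brizzi and Portinale [4, Theorems 2.4 and 2.5, Appendix A] supplement this proof so as to require only one absolutely continuous marginal when $p<2$ as well.

### What is new

We derive (A) and (C), independently of each other, from the single inequality (1) below. None of the four stages above is needed.

The main new step is the proof of (C). One choice of the free point $t$ in (1), followed by Taylor's formula, replaces stages 1 and 2.

The proof of (A) needs no potentials, so it also dispenses with the duality and semiconcavity used in [11, 12]. It applies to all plans with monotone support, and it allows singular $\mu_1$. To my knowledge, this form of (A) is new.

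Several ideas are borrowed.

- The case $w=z$ of (1) is the injectivity argument of Kim and Pass [12, Lemma 3.5].
- The cone argument in Section 4 is classical for monotone operators [16]. For two marginals, the Monge form was derived from monotonicity alone in [6].
- The choice of $t$ in Section 5 is the gradient step familiar from smooth convex optimization.
- Section 6 uses the construction of Rockafellar and Rüschendorf [14, 15] and a regularity fact from [8], both proved here.

Section 7 is not needed for the Theorem. It shows that the $\varphi_i$ may be taken to be Kantorovich potentials, and it gives a short proof of the Brizzi–Portinale extension for barycenters.

## 2. Three standard facts

**(F1) Calculus.** The function $h_i$ is strictly convex and $C^1$, and it is $C^2$ if $p\ge2$. Its gradient is a bijection of $\mathbb R^d$ with inverse
$$
H_i(\xi)=(p\lambda_i)^{-\frac1{p-1}}|\xi|^{q-2}\xi,\qquad H_i(0)=0 .
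$$
Both $h_i$ and $H_i$ are smooth away from $0$. The point $b(x)$ is the unique zero of $\nabla F_x$. Thus $b$ has a closed graph. It is locally bounded because $h_1(x_1-b(x))\le F_x(0)$. Hence $b$ and $c$ are continuous.

**(F2) Cyclical monotonicity.** An optimal plan $\gamma$ exists by weak compactness and lower semicontinuity. Its cost is finite because $0\le c(x)\le F_x(0)$. *If $x^0,\dots,x^n\in\operatorname{spt}\gamma$, then permuting their $i$-th entries cannot decrease $\sum_k c(x^k)$.* In particular, $\operatorname{spt}\gamma$ is monotone.

Indeed, a strict decrease would persist on bounded neighbourhoods $U_k$ of the points $x^k$. Take independent random points $X^k$ with laws $\gamma(\,\cdot\mid U_k)$, and let $\tilde X^k$ be the points obtained by the permutation. For small $\varepsilon>0$, the measure $\gamma+\varepsilon\sum_k(\operatorname{law}\tilde X^k-\operatorname{law}X^k)$ would be a cheaper plan.

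**(F3) Barycenters** [5]. *The barycenters are the measures $b_\#\gamma$ with $\gamma$ optimal.* This serves only to translate statements about plans into statements about barycenters.

Let $m$ be the optimal cost. Given $\nu$, glue optimal couplings of $\nu$ with the $\mu_i$. This gives random points $Z\sim\nu$ and $X_i\sim\mu_i$ with
$$
\sum_i\lambda_iW_p^p(\mu_i,\nu)=\mathbb E F_X(Z)\ge\mathbb E\,c(X)\ge m .
$$
For $\nu=b_\#\gamma$ with $\gamma$ optimal, the couplings $(\pi_i,b)_\#\gamma$ show that the left side is at most $m$. So this $\nu$ is a barycenter. For any barycenter, both inequalities are therefore equalities, which means that $Z=b(X)$ a.s. and the law of $X$ is optimal.

## 3. The exchange inequality

**Lemma 1.** *Let $\Gamma$ be monotone and let $x,y\in\Gamma$. Fix $i$ and put*
$$
z=b(x),\qquad w=b(y),\qquad g(t)=h_i(y_i-t)-h_i(x_i-t).
$$
*Then*
$$
g(w)-g(t)\le F_x(t)-F_x(z)\qquad\text{for all }t\in\mathbb R^d. \tag{1}
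$$
*In particular, $b$ is injective on $\Gamma$.*

*Proof.* Exchanging the $i$-th entries gives $F_{x'}=F_x+g$ and $F_{y'}=F_y-g$. Hence
$$
F_x(z)+F_y(w)\le c(x')+c(y')\le F_x(t)+g(t)+F_y(w)-g(w),
$$
which is (1).

If $w=z$, then (1) says that $z$ minimizes $F_x+g$. It also minimizes $F_x$, so $\nabla g(z)=0$. This means $\nabla h_i(y_i-z)=\nabla h_i(x_i-z)$, so $y_i=x_i$. As $i$ was arbitrary, $y=x$. ∎

In the next two sections, $\gamma$ is a plan with monotone support $\Gamma$, and $z,w,g$ are as in Lemma 1 with $i=1$.

## 4. Proof of (A)

Suppose that $x^0\ne y^0$ lie in $\Gamma$ and have the same first entry $a^0$. Lemma 1 gives $b(x^0)\neq b(y^0)$, so
$$
v=\nabla h_1(a^0-b(y^0))-\nabla h_1(a^0-b(x^0))\ne0 .
$$
For any $x,y\in\Gamma$, inequality (1) with $t=z$ reads
$$
G(y_1)\le G(x_1),\qquad\text{where }G(a)=h_1(a-w)-h_1(a-z).
$$
Let $x$ and $y$ lie in small enough open neighbourhoods $U$ of $x^0$ and $V$ of $y^0$. By continuity, $|\nabla G-v|\le|v|/2$ on the segment $[x_1,y_1]$. The mean value theorem then gives
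$$
v\cdot(y_1-x_1)\le\tfrac12|v|\,|y_1-x_1| .
$$
For two points $a,a'$ of the set $\pi_1(\Gamma\cap U)\cap\pi_1(\Gamma\cap V)$, this applies in both orders, so
$$
|v\cdot(a-a')|\le\tfrac12|v|\,|a-a'|.
$$
Hence that set lies in the graph of a Lipschitz function over $v^\perp$.

Countably many of the open sets $U\times V$ cover all such pairs $(x^0,y^0)$. So there is a countable union $\Sigma$ of Lipschitz hypersurfaces such that each $a\in\pi_1(\Gamma)\setminus\Sigma$ is the first entry of exactly one point $T(a)\in\Gamma$.

The map $T$ is Borel: for closed $C$ we have $T^{-1}(C)=\pi_1(\Gamma\cap C)\setminus\Sigma$, and $\pi_1(\Gamma\cap C)$ is $\sigma$-compact. Since $\mu_1(\Sigma)=0$, we have $x=T(x_1)$ for $\gamma$-a.e. $x$. Thus $\gamma=T_\#\mu_1$. For $i\geq 2$, extend $T_i=\pi_i\circ T$ to the rest of $\operatorname{spt}\mu_1$ by a constant in $\operatorname{spt}\mu_i$.

By (F2), this applies to every optimal plan. The average of two optimal plans is optimal, so it is concentrated on a graph over $x_1$. Both plans are then concentrated on that graph. They have the same first marginal, so they coincide. ∎

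## 5. Proof of (C)

Let $I=\{1\}$ if $p\ge2$, and let $I=\{1,\dots,N\}$ if $p<2$. By hypothesis, $\mu_j$ is absolutely continuous for $j\in I$. Consider the open set
$$
R=\{x:\ x_j\ne b(x)\text{ for all }j\in I\}.
$$
We claim that each $x^0\in R$ has an open neighbourhood $U$ and a constant $C$ such that
$$
|x_1-y_1|\le C\,|b(x)-b(y)|\qquad\text{for all }x,y\in\Gamma\cap U. \tag{2}
$$

Put $z^0=b(x^0)$. Every $h_j$ is $C^2$ near $x_j^0-z^0$, either because $p\ge2$ or because this vector is nonzero. So we can choose $\rho,L>0$ and $U$ such that $b(U)\subset B(z^0,\rho)$ and, for all $x,y\in U$, the Hessians of $F_x$ and $g$ have norm at most $L$ on $B(z^0,3\rho)$.

Let $x\neq y$ lie in $\Gamma\cap U$. Then $r=|z-w|$ is positive by Lemma 1. Choose a unit vector $e$ with $e\cdot\nabla g(w)=|\nabla g(w)|$, and take
$$
t=w-re .
$$
Then $t\in B(z^0,3\rho)$ and $|t-z|\le2r$. Since $\nabla F_x(z)=0$, Taylor's formula on both sides of (1) gives
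$$
r|\nabla g(w)|-\tfrac L2r^2\ \le\ g(w)-g(t)\ \le\ F_x(t)-F_x(z)\ \le\ 2Lr^2 .
$$
Therefore
$$
|\nabla h_1(x_1-w)-\nabla h_1(y_1-w)|=|\nabla g(w)|\le\tfrac52Lr .
$$
The inverse $H_1$ of $\nabla h_1$ is Lipschitz near $\nabla h_1(x_1^0-z^0)\ne0$. After shrinking $U$, we obtain (2).

Now let $E\subset\mathbb R^d$ be a null Borel set. By (2), the set $\pi_1(\Gamma\cap U\cap b^{-1}(E))$ is a Lipschitz image of a subset of $E$, so it is null. As $\mu_1$ is absolutely continuous, $\gamma(U\cap b^{-1}(E))=0$. Countably many such $U$ cover $R$, so $\gamma(R\cap b^{-1}(E))=0$.

If $x\in b^{-1}(E)\setminus R$, then $x_j=b(x)\in E$ for some $j\in I$. Hence
$$
\gamma(b^{-1}(E))\le\sum_{j\in I}\mu_j(E)=0 .
$$
The statement about the barycenter now follows from (A) and (F3). ∎

## 6. Proof of (B)

**Lemma 2** (cf. [8, Appendix C]). *Let $\varphi:\mathbb R^d\to[-\infty,\infty)$ be the infimum of a nonempty family of functions $h_i(\,\cdot-z)+s$, with $z\in\mathbb R^d$ and $s\in\mathbb R$. Then $\varphi$ is finite and locally Lipschitz on the interior $\Omega$ of the convex hull of $\{\varphi>-\infty\}$.*

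*Proof.* Let $a_0\in\Omega$. Choose $\delta>0$ and points $a_1,\dots,a_m$ where $\varphi$ is finite, such that their convex hull $P$ contains $B(a_0,2\delta)$. Put $M=\min_{1\le k\le m}\varphi(a_k)$. Every member of the family satisfies $s\ge M-h_i(a_k-z)$ for $k=1,\dots,m$.

Let $a\in B(a_0,\delta)$, and suppose that $r=|z-a|\ge(\operatorname{diam}P)^2/\delta$. The point $a+\delta(z-a)/r$ lies in $P$, so $(a_k-a)\cdot(z-a)\ge\delta r$ for some $k\geq1$. Thus
$$
|a_k-z|^2\le r^2-2\delta r+(\operatorname{diam}P)^2\le(r-\delta/2)^2,
$$
and consequently
$$
h_i(a-z)+s\ge M+\lambda_i\big(r^p-(r-\delta/2)^p\big).
$$
The right side tends to $\infty$ with $r$, because $p>1$. Since $\varphi$ is bounded above on $B(a_0,\delta)$, the infimum on this ball may be restricted to members with $z$ in a fixed bounded set. These members are uniformly Lipschitz and uniformly bounded below on the ball. ∎

Let $\Gamma$ be the support of the optimal plan, and fix $i$ with $\mu_i$ absolutely continuous. For $x\in\Gamma$ put
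$$
\ell_x(a)=h_i(a-b(x))-h_i(x_i-b(x)).
$$
Replacing $x_i$ by $a$ increases $c(x)$ by at most $\ell_x(a)$, since $b(x)$ remains a competitor in the minimum defining $c$. Fix $x^0\in\Gamma$ and define
$$
\varphi_i(a)=\inf\Big\{\sum_{k=0}^{n-1}\ell_{x^k}(x_i^{k+1})+\ell_{x^n}(a)\ :\ n\ge0,\ x^1,\dots,x^n\in\Gamma\Big\}.
$$
Applying (F2) to a cyclic permutation gives $\varphi_i(x_i^0)\ge0$. Appending $x$ to a chain gives
$$
\varphi_i(a)\le\varphi_i(x_i)+\ell_x(a)\qquad\text{for all }x\in\Gamma,\ a\in\mathbb R^d. \tag{3}
$$
Taking $a=x_i^0$ shows that $\varphi_i$ is finite on $\pi_i(\Gamma)$.

Apply Lemma 2 to $\varphi_i$, and let $A_i$ be the set of points of $\pi_i(\Gamma)\cap\Omega$ where $\varphi_i$ is differentiable. The boundary of a convex set is null, so Rademacher's theorem gives $\mu_i(A_i)=1$.

If $x\in\Gamma$ and $x_i\in A_i$, then (3) shows that $\ell_x-\varphi_i$ has a minimum at $x_i$. Hence $\nabla\varphi_i(x_i)=\nabla h_i(x_i-b(x))$. By (F1), this says
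$$
S_i(x_i)=b(x).
$$
So $S_i$ pushes $\mu_i$ to $b_\#\gamma$. It is injective on $A_i$ because $b$ is injective on $\Gamma$. For $\gamma$-a.e. $x$ we have $T_i(x_1)=x_i\in A_i$ and $S_i(x_i)=b(x)=S_1(x_1)$. Thus $T_i=(S_i|_{A_i})^{-1}\circ S_1$ holds $\mu_1$-a.e.

Finally, replace the value $-\infty$ of $\varphi_i$ by $0$. The new function is real-valued. It is unchanged on $\Omega$ and vanishes outside $\overline\Omega$, so it is differentiable a.e. This completes the proof of the Theorem. ∎

## 7. Two complements

In this section $\mu_1$ is absolutely continuous, $\gamma$ is the optimal plan, and $\Gamma=\operatorname{spt}\gamma$. Here, and only here, we use two further classical results.

* **Duality** (Kellerer [10]). Since $c$ is continuous and $0\le c(x)\le\sum_ih_i(x_i)$ with $h_i\in L^1(\mu_i)$, there are $\mu_i$-integrable Borel functions $u_i:\mathbb R^d\to[-\infty,\infty)$ such that $\sum_iu_i(x_i)\le c(x)$ everywhere and $\sum_i\int u_i\,d\mu_i=\int c\,d\gamma$. Such functions are called *Kantorovich potentials*.
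* **Superadditivity of the Monge–Ampère measure** [7, Lemma 2.9]. If $f,\tilde f:\mathbb R^d\to\mathbb R$ are convex and $Z$ is Borel, then $|\partial(f+\tilde f)(Z)|\ge|\partial f(Z)|+|\partial\tilde f(Z)|$, where $|\cdot|$ denotes Lebesgue measure.

The first complement recovers the interpretation of the $\varphi_i$ given in [3, Remark 1.3].

**Proposition 3.** *The functions $\varphi_i$ in (B) can be chosen to agree $\mu_i$-a.e. with Kantorovich potentials.*

*Proof.* Put $\psi_i(t)=\inf_a\{h_i(a-t)-u_i(a)\}<\infty$. Since $F_x(t)\ge\sum_iu_i(x_i)$ for all $x$, the $\psi_i$ are finite and $\sum_i\psi_i\ge0$. Decrease $\psi_N$ so that $\sum_i\psi_i=0$, and put
$$
\varphi_i(a)=\inf_t\{h_i(a-t)-\psi_i(t)\}.
$$
Then $u_i\le\varphi_i\le h_i-\psi_i(0)$. Taking $t=b(x)$ gives $\sum_i\varphi_i(x_i)\le c(x)$. So the $\varphi_i$ are Kantorovich potentials.

The function $c(x)-\sum_i\varphi_i(x_i)$ is nonnegative and lower semicontinuous, and its $\gamma$-integral is $0$. It therefore vanishes on $\Gamma$. It follows that, for each $i$,
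$$
\varphi_i(a)+\psi_i(t)\le h_i(a-t),\quad\text{with equality if }(a,t)=(x_i,b(x))\text{ and }x\in\Gamma. \tag{4}
$$
Thus $\varphi_i$ is finite on $\pi_i(\Gamma)$, satisfies (3), and has the form required in Lemma 2. The rest of Section 6 applies unchanged. ∎

The second complement is due to Brizzi and Portinale [4]. We prove it for the optimal plan, which is what the statement about barycenters requires. In this case we make no claim about plans whose support is merely monotone.

**Proposition 4.** *If $1<p<2$ and $\mu_1$ is absolutely continuous, then so is the barycenter $b_\#\gamma$.*

*Proof.* Let $K\subset\Gamma$ be a nonempty compact set such that $Z=b(K)$ is null and the set $J=\{j:x_j\ne b(x)\}$ is the same for all $x\in K$. By inner regularity of $\gamma$, it suffices to show that $\pi_1(K)$ is null for every such $K$. If $1\notin J$, then $\pi_1(K)=Z$. So assume $1\in J$.

For $z\in Z$, let $x\in K$ be the unique point with $b(x)=z$, and put $v_j(z)=\nabla h_j(x_j-z)$. By (4),
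$$
\psi_j(t)-\psi_j(z)\le h_j(x_j-t)-h_j(x_j-z)\qquad\text{for all }t. \tag{5}
$$
For $j\notin J$, the right side equals $\lambda_j|t-z|^p$. For $j\in J$, the vectors $x_j-z$ stay in a compact subset of $\mathbb R^d\setminus\{0\}$. The right side is then at most
$$
-v_j(z)\cdot(t-z)+\tfrac L2|t-z|^2,
$$
with $L$ independent of $j$, $z$ and $t$. This follows from Taylor's formula for small $|t-z|$, and from $p<2$ for the remaining $t$.

So for $j\in J$ and $z\in Z$, the function $\frac L2|\cdot|^2-\psi_j$ has an affine minorant with slope $Lz+v_j(z)$ that touches it at $z$. Let $f_j$ be the supremum of these minorants over $z\in Z$. It is finite and convex. It satisfies $f_j\le\frac L2|\cdot|^2-\psi_j$ with equality on $Z$, and $Lz+v_j(z)\in\partial f_j(z)$ for $z\in Z$.

Put $f=\frac12|\cdot|^2+\sum_{j\in J}f_j$ and $\kappa=1+L\cdot\#J$. For $z\in Z$, the identity $\sum_j\psi_j=0$ and (5) give
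$$
f(t)\le\frac\kappa2|t|^2+\sum_{j\notin J}\big(\psi_j(z)+\lambda_j|t-z|^p\big),
$$
with equality at $t=z$. The right side has gradient $\kappa z$ at $t=z$, so $\partial f(z)=\{\kappa z\}$. Hence $\partial f(Z)=\kappa Z$ is null.

By superadditivity, $\partial(\frac12|\cdot|^2+f_1)(Z)$ is null as well. It contains the points
$$
\xi(z)=(1+L)z+v_1(z),\qquad z\in Z .
$$
Monotonicity of $\partial f_1$ gives $|\xi(z)-\xi(w)|\ge|z-w|$ for $z,w\in Z$. Thus $z$ and $v_1(z)$ are Lipschitz functions of $\xi(z)$. The same holds for $x_1=z+H_1(v_1(z))$, because $v_1$ is bounded and $H_1$ is $C^1$ when $q>2$. So $\pi_1(K)$ is a Lipschitz image of a null set, and is null. ∎
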